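\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{On plane forests and involutions in binary arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bogdanov, Petrov, Sadovnichiy
and Ushakov that settles a question of Higgins: if the cells of a binary
$n\times k$ matrix $M$ can be permuted so that $M_{xy'}=1$ whenever
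$(x,y)$ is sent to $(x',y')$, then this can be done by an involution.
As in the original proof, we first pass to a forest with multiple
edges. We then draw the forest in a half-plane and number its edges
from left to right. This identifies the cells with the solutions
$(x,x',t)$ of the congruence $kx+kx'+t\equiv0\pmod n$, and the
involution exchanges $x$ and $x'$. There are no cases to distinguish.
The same numbering proves Petrov's conjecture on swapping balls for all
outerplanar multigraphs.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $X$ and $Y$ be disjoint sets of sizes $n>0$ and $k>0$. A bipartite
multigraph with parts $X,Y$ is \emph{balanced} if all degrees in $X$
equal $k$ and all degrees in $Y$ equal $n$. We write $u(e)\in X$ and
$v(e)\in Y$ for the ends of an edge $e$.
\end{definition}

\begin{definition}
A bipartite multigraph with parts $X,Y$ is \emph{flat} if it has a
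drawing without crossings in the closed upper half-plane that meets
the boundary line exactly in the vertices of $X$.
\end{definition}

Let $M$ be a binary matrix with rows indexed by $X$ and columns by $Y$.
Call a permutation of the set of cells $X\times Y$ \emph{supported} if
$M_{xy'}=M_{x'y}=1$ whenever it sends $(x,y)$ to $(x',y')$. (In the
terminology of~\cite{BPSU}, it is supported by $B_M$.) Involutions are
allowed to have fixed points.

In his work on matching the elements of a finite regular semigroup
with their inverses, Higgins asked whether a matrix can have a supported
permutation but no supported involution \cite[Questions~3 and~4]{H}.
He ruled this out when $n$ divides $k$ \cite[Proposition~2.3]{H}.
Bogdanov, Petrov, Sadovnichiy and Ushakov ruled it out in general, and
needed only one of the two conditions on the permutation.

\begin{theorem}[{\cite[Theorem~1]{BPSU}}]\label{MainT}
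Suppose that some permutation $\pi(x,y)=(f(x,y),g(x,y))$ of $X\times Y$
satisfies $M_{x,g(x,y)}=1$ at all cells $(x,y)$. Then $M$ has a
supported involution. In particular, $\pi$ can be chosen to be an
involution.
\end{theorem}

The purpose of this note is a simpler proof of Theorem~\ref{MainT}.
It occupies Section~\ref{sec:main-proof} and relies on no result
of~\cite{BPSU}.

The proof in~\cite{BPSU}, the only earlier one we know, starts by
turning $\pi$ into a balanced multigraph whose underlying simple graph
is a forest. We keep this reduction and replace what follows it.
There, the edges are given weights, by induction, that form an interval
at every vertex. A comparison of intervals modulo $n+k$ shows that each
cell is of exactly one of two types. Each type has its own rule for
finding a partner, and for each rule one checks that it is well defined,
preserves the type, and leads back to the starting cell. Here the edges
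are just numbered in the order in which they appear in a drawing. The
involution is the exchange of two variables in a symmetric congruence,
and this congruence depends only on $n$ and $k$.

Petrov proposed the following strengthening of Theorem~\ref{MainT}; see
\cite[Conjecture~1]{BPSU} and \cite[Theorem~2.4]{H}.

\begin{conjecture}\label{BallsC}
The edge set $E$ of any balanced multigraph has an involution $\iota$
for which $e\mapsto(u(\iota(e)),v(e))$ is a bijection from $E$ to
$X\times Y$.
\end{conjecture}

Think of $e$ as a ball with owner $u(e)$ and color $v(e)$. Then $\iota$
is a family of disjoint swaps that leaves every owner with a full set
of colors. The cases $k\equiv0,\pm1,\pm2\pmod n$ and $n=6$ are proved
in~\cite{BPSU}.

\section{Main results}

Besides the new proof of Theorem~\ref{MainT}, our numbering gives a
case of Conjecture~\ref{BallsC} with no restriction on $n$ and $k$.

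\begin{theorem}\label{FlatT}
Conjecture~\ref{BallsC} is true for flat balanced multigraphs, and in
particular for outerplanar ones.
\end{theorem}

The special case of forests is announced without proof in
\cite[Remark~4.1]{BPSU}. Theorem~\ref{FlatT} is not used in the proof
of Theorem~\ref{MainT}.

\section{Proofs of the main results}

\subsection{Permutations and involutions}\label{sec:main-proof}

\begin{lemma}\label{Numbering}
In a flat balanced multigraph, one can number the vertices of $X$ by
$0,\ldots,n-1$ and the edges by $0,\ldots,nk-1$ so that
\begin{enumerate}
\item[\textup{(a)}] the edges at each $x\in X$ are
$kx,kx+1,\ldots,kx+k-1$;
\item[\textup{(b)}] the edges at each $y\in Y$ represent every residue
modulo $n$ exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
Number $X$ from left to right. At each $x\in X$, pull the ends of the
$k$ edges slightly apart along the boundary line, in the order in which
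they leave $x$. The drawing becomes a union of $k$ disjoint stars
centered at the vertices of $Y$, each with $n$ feet on the line
(Figure~\ref{fig:stars}). Number the feet, and with them the edges, from
left to right. Then (a) holds.

Let $p<q$ be successive feet of one star. The path from $p$ to $q$ in
this star cuts the half-plane in two, so every other star has either all
or none of its $n$ feet between $p$ and $q$. Hence $q\equiv p+1\pmod n$,
which gives (b).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9mm,y=8mm,every node/.style={font=\small}]
\draw[gray] (-0.6,0)--(11.6,0);
\foreach \i in {0,4,8} {\draw (4,3)--(\i,0);}
\foreach \i in {1,2,3} {\draw (2.5,0.8)--(\i,0);}
\foreach \i in {5,6,7} {\draw (5.5,0.8)--(\i,0);}
\foreach \i in {9,10,11} {\draw (10,0.8)--(\i,0);}
\fill (4,3) circle (2pt);
\fill (2.5,0.8) circle (2pt);
\fill (5.5,0.8) circle (2pt);
\fill (10,0.8) circle (2pt);
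\foreach \i in {0,...,11} {\node[below] at (\i,0) {$\i$};}
\draw (-0.3,-0.8)--(3.3,-0.8) node[midway,below] {$x=0$};
\draw (3.7,-0.8)--(7.3,-0.8) node[midway,below] {$x=1$};
\draw (7.7,-0.8)--(11.3,-0.8) node[midway,below] {$x=2$};
\end{tikzpicture}
\caption{An example with $n=3$, $k=4$. The feet of each star are
distinct modulo $3$.}
\label{fig:stars}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{MainT}]
Let every cell $(x,y)$ contribute one edge joining $x$ to $g(x,y)$.
As $\pi$ is a bijection, this gives a balanced multigraph, and
\begin{equation}\label{Allowed}
 M_{u(e),v(e)}=1\quad\text{for every edge }e.
\end{equation}
Let $G$ be a balanced multigraph satisfying~\eqref{Allowed} with as few
adjacent pairs as possible. Its underlying simple graph is a forest.
Otherwise, we could change the multiplicities around a cycle (of even
length) alternately by $+1$ and $-1$, which preserves the degrees, and
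repeat this until one of them became zero.

It follows that $G$ is flat. To see this, put one vertex of each tree on
the line and grow the trees leaf by leaf, placing each new leaf on the
line immediately beside its neighbor and joining the two by a small arc
above the line. Then raise the vertices of $Y$ slightly and draw parallel
edges side by side. So we can number $X$ and the edges of $G$ as in
Lemma~\ref{Numbering}.

Now put
\[
 T=\{(x,x',t)\in X\times X\times\{0,\ldots,k-1\}:\
 kx+kx'+t\equiv0\pmod n\}.
\]
The map $(x,x',t)\mapsto(x,v(kx'+t))$ is a bijection from $T$ to
$X\times Y$. Indeed, given $(x,y)$, by (b) exactly one edge at $y$ is
congruent to $-kx$ modulo $n$, and its number is uniquely written as
$kx'+t$ with $0\le t<k$. Exchanging $x$ and $x'$ is an involution of
$T$, and our bijection turns it into the involution
\[
 \bigl(x,v(kx'+t)\bigr)\longleftrightarrow\bigl(x',v(kx+t)\bigr)
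\]
of $X\times Y$. It is supported, because
$M_{x,v(kx+t)}=M_{x',v(kx'+t)}=1$ by (a) and~\eqref{Allowed}.
\end{proof}

\subsection{Proof of Theorem~\ref{FlatT}}

If $n$ and $k$ have a common divisor, the involution above uses only
edges whose numbers are multiples of it. A small shift makes it use
every edge once.

\begin{proof}[Proof of Theorem~\ref{FlatT}]
An outerplanar bipartite multigraph can be drawn with all vertices on a
line and all edges above it. Raising $Y$ slightly shows that it is flat.

Take any flat balanced multigraph, number it as in
Lemma~\ref{Numbering}, and let $T$ be as above. Put $d=\gcd(n,k)$ and
$r(x)=\lfloor xd/n\rfloor\in\{0,\ldots,d-1\}$. The $n$ numbers $r(x)-kx$,
$x\in X$, are distinct modulo $n$: reducing modulo $d$ recovers $r(x)$,
after which $kx\bmod n$ recovers $x\bmod(n/d)$, and these two values
determine $x$.

We claim that
\[
 \psi(x,x',t)=kx'+t+r(x)
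\]
is a bijection from $T$ to $E$. For a triple in $T$ we have $d\mid t$,
so $t+r(x)<k$. Thus $e=\psi(x,x',t)$ is an edge, and
\begin{equation}\label{Shift}
 u(e)=x',\qquad e\equiv r(x)-kx\pmod n.
\end{equation}
Hence $e$ determines $x'$, $x$ and then $t$. Since
$|T|=|X\times Y|=|E|$, the claim follows.

Define the involution $\iota$ by $\iota(\psi(x,x',t))=\psi(x',x,t)$.
For $e=\psi(x,x',t)$ we have $u(\iota(e))=x$, so by~\eqref{Shift} the
vertex $u(\iota(e))$ determines $e$ modulo $n$. By (b), the pair
$(u(\iota(e)),v(e))$ determines $e$. The map in
Conjecture~\ref{BallsC} is therefore injective, and hence bijective.
\end{proof}

\section{Further discussion}

We do not settle Conjecture~\ref{BallsC} in general. The passage to a
forest changes the edge multiplicities, which is harmless in
Theorem~\ref{MainT} but is not permitted in the conjecture.

\begin{remark}
The last paragraph of the proof of Theorem~\ref{MainT} works for any
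labeling in which the edges at each $x\in X$ have labels
$a_x,\ldots,a_x+k-1$ and the labels at each $y\in Y$ are distinct modulo
$n$. The congruence is then $a_x+a_{x'}+t\equiv0\pmod n$. The weights of
\cite[Lemma~3.1]{BPSU} form such a labeling, so the two types of cells
can be avoided with those weights as well. The drawing shows in addition
that one may always take $a_x=kx$, and it applies to flat multigraphs
that are not forests.
\end{remark}

\section{Acknowledgments}

The passage from a permutation to a balanced multigraph is due to
Petrov; see \cite[Theorem~2.4]{H}. Cancelling cycles is a standard device
for transportation problems, and its use here is taken from~\cite{BPSU}.
That paper is also the source of two ideas that we have adapted:
selecting edges by a congruence on consecutive labels, and, in its
special cases of Conjecture~\ref{BallsC}, obtaining swaps from an edge
coloring with $n$ colors whose matrix of color degrees on $X$ is
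symmetric.

The congruence $q\equiv p+1$ in Lemma~\ref{Numbering} is a familiar
property of noncrossing partitions with block sizes divisible by $n$;
for these partitions see Edelman~\cite{E} and Armstrong~\cite{A}.
Related assignments of cyclically consecutive residues to the elements
of a matroid were studied by van den Heuvel and Thomass\'e~\cite{HT}.
Their results are not used here.

\section*{Statement on the use of AI}

The new arguments and the text of this note were produced by Claude, an
AI system made by Anthropic.

\end{document}
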